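# Estimating volatility under fast mean-reverting jumps and arbitrary unimodal noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electricity spot prices are commonly described as a continuous Itô semimartingale plus spikes that arrive at rate $\lambda$ and decay at speed $\beta$. We determine how well the integrated volatility can be recovered from $n$ observations. We first solve the underlying problem of a Brownian motion observed with independent errors. For every unimodal error law and every $n$, the minimax risk is, up to universal constants, the smallest $r$ such that $nr^4I_r\ge1$ (capped at one). Here $I_r$ is the Fisher information of the error law smoothed at scale $r$. The known rates $n^{-1/2}$, $n^{-1/3}$ and $n^{-1/4}$ are special cases. We then find the optimal exponent in the spike model over the whole range $\lambda\lesssim\beta$, including regimes where spikes cannot be isolated. It takes every value in $[1/4,1/2]$ and is attained without knowledge of the intensity or the size distribution of the spikes.

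## 1. Introduction

### 1.1. Motivation

Electricity prices combine a slowly moving base signal with spikes that die out within hours. Deschatre, Féron and Hoffmann [5] take the base signal to be a general continuous Itô semimartingale and estimate the intensity and reversion speed of the spikes. They work in regimes where each spike can be detected separately. The base signal is left aside, although its volatility enters their detection threshold. For this they use a multipower variation of order 20, supported by simulations. Other calibration methods begin by filtering the spikes out [12]. We ask how much of the base signal survives the spikes, in particular when they are too numerous or too brief to be isolated.

The question connects two parts of high-frequency statistics. Rare spikes resemble jumps, which can be removed by truncation without affecting the rate $n^{-1/2}$ [11]. Frequent, brief spikes resemble observation errors. Under Gaussian errors the optimal rate is $n^{-1/4}$, by Gloter and Jacod [7] and Reiß [14], and pre-averaging attains this rate for general errors [9].

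However, $n^{-1/4}$ is not always optimal. Bibinger, Jirak and Reiß [4] found the optimal rate $n^{-1/3}$ for one-sided errors with a discontinuous density. See [3] for recent work on asset-specific versions of this noise. To our knowledge, optimal rates have been established only for particular families of errors. Spikes produce error laws with an atom and a pole or a cusp, all varying with $n$, so a general theory is needed.

### 1.2. Main results

*The model.* With $\Delta_n=1/n$, we observe $X_0,X_{\Delta_n},\dots,X_1$, where
$$X_t=X_t^c+Z_t,\qquad X^c_t=X_0^c+\int_0^t\mu_sds+\int_0^t\sigma_sdW_s,\qquad Z_t=\sum_{T_q\le t}\xi_qe^{-\beta_n(t-T_q)}.\tag{1}$$
The $T_q>0$ form a Poisson process of intensity $\lambda_n$, and the $\xi_q$ are independent marks with law $\nu$. The target is $\mathrm{IV}=\int_0^1\sigma_t^2dt$.

*Independent errors.* We first replace the $Z_{i\Delta_n}$ by independent errors with a unimodal law $P$. Theorem 3 gives the minimax risk for constant volatility, up to constants that depend neither on $P$ nor on $n$. No moment, symmetry or smoothness is assumed, and $P$ may have an atom. Theorem 5 extends the upper bound to stochastic volatility, with an arbitrarily small loss in the exponent.

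*Spikes.* Suppose that $\lambda_n/\beta_n\to\alpha$ and $\lambda_n\Delta_n/\log n\to\theta$. Theorem 6 shows that the optimal rate in (1) is $n^{-\gamma^*+o(1)}$, where
$$\gamma^*=\max\Big\{\frac14,\ \min\Big(\frac1{2+\alpha},\frac1{1+2\alpha}\Big),\ \min\Big(\frac{1-\theta}2,\,1-2\theta\Big)\Big\}.\tag{2}$$

*Methods.* The main step is the lower bound. We continue the likelihood to complex values of the variance, bound its total mass there, and deduce a bound on the Fisher information through Glaeser's inequality [6]. The mass is controlled by a second-moment expansion of the kind used for hidden paths [2] and directed polymers [1].

Smoothed Fisher information was used for location estimation by Gupta, Lee, Price and Valiant [8]. Our estimators for stochastic volatility combine nonlinear pre-averaging, as in Mykland and Zhang [13], with the autocovariance correction of Zhou [15].

### 1.3. Organisation of the paper

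Section 2 states the assumptions and results and constructs the estimator for the spike model. Section 3 describes its tuning. Section 4 contains the proofs.

## 2. Statistical results

### 2.1. Model assumptions

**Assumption 1.** $W$ is an $(\mathcal F_t)$-Brownian motion and $X_0^c$ is $\mathcal F_0$-measurable. The processes $\mu$ and $\sigma$ are progressively measurable and bounded by a constant, and $\mathbb E(\sigma_t-\sigma_s)^2\le C|t-s|$. The spikes, or the errors, are independent of $\mathcal F_1$.

The volatility may depend on $W$.

**Assumption 2.** The law $\nu$ is fixed, with a bounded density and a finite fourth moment. Moreover,
$$\alpha_n:=\lambda_n/\beta_n\to\alpha\in[0,\infty),\qquad \lambda_n\Delta_n/\log n\to\theta\in[0,\infty].$$

Up to taking subsequences, the last display is just the stability condition $\lambda_n\lesssim\beta_n$ of [5]. We assume neither $\lambda_n\Delta_n\to0$ nor $\beta_n\Delta_n\lesssim1$.

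### 2.2. Estimation of the volatility under independent errors

A law $P$ is *unimodal* if it consists of a possible atom at some point and a density that is nondecreasing to the left of that point and nonincreasing to its right. Set
$$\kappa_r(y)=\frac{e^{-|y|/r}}{2r},\qquad p_r=P*\kappa_r,\qquad I_r=\int\frac{(p_r')^2}{p_r},\qquad\omega(r)=r^2I_r,$$
and define
$$\delta_n(P)=\min\big(1,\ \inf\{r>0:\ nr^4I_r\ge1\}\big).$$
Let $U\sim P$, let $E$ be an independent standard exponential variable, and let $g_\pm$ be the densities of $U\pm rE$. Then
$$\omega(r)=\frac12\int\frac{(g_+-g_-)^2}{g_++g_-}.\tag{3}$$
Thus $\omega$ is continuous and at most one, and $\delta_n(P)\ge n^{-1/2}$.

**Theorem 3.** *There are universal constants $c,C>0$ with the following property. Let $n\ge1$, let $P$ be unimodal, and observe*
$$Y_i=\sqrt v\,W_{i/n}+U_i,\qquad 1\le i\le n,$$
*where the $U_i$ are independent with law $P$ and independent of $W$. Then*
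$$c\,\delta_n(P)\le\inf_{\widehat v}\sup_{v\in[1,2]}\big(\mathbb E_v(\widehat v-v)^2\big)^{1/2}\le C\,\delta_n(P).$$

The formula has a simple reading. The path moves by $r$ during $nr^2$ observations, and each observation carries information $\omega(r)$ about such a move. The risk is the scale at which the total information reaches one.

Direct evaluation of $\omega$ gives the following orders, uniformly in $\tau\in[0,1]$ and $\pi\in(0,1/2]$.

| Error law | $\omega(r)$ for $r\le1$ | Minimax risk |
|---|---|---|
| $\mathcal N(0,\tau^2)$ | $r^2/(r^2+\tau^2)$ | $n^{-1/2}+\tau^{1/2}n^{-1/4}$ |
| Gamma, shape $a<2$ | $r^a$ | $n^{-1/(2+a)}$ |
| Gamma, shape $2$ | $r^2\log(e/r)$ | $(n\log n)^{-1/4}$ |
| $0$ with probability $\pi$, otherwise $\mathcal N(0,1)$ | $r^2+\pi^2/(\pi+r)$ | $\min\{n^{-1/4},\,(n\pi)^{-1/2}+(n\pi^2)^{-1}\}$ |

The first line is the rate of [7]. The second, with $a=1$, is the rate of [4].

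**Remark 4.** 1) For a fixed unimodal law, the risk is of order $n^{-1/4}$ if and only if $P$ has finite Fisher information, since $I_r$ increases to that information as $r\downarrow0$. It is of order $n^{-1/2}$ if and only if $P$ has an atom, since by (3) $\omega(r)\to0$ without an atom and $\omega$ stays bounded below with one.

2) Unimodality cannot simply be dropped. Take a density proportional to $e^{-y^2/2}(1+a\cos(y\sqrt n))$ with $a=n^{-1/16}$. Then $nr^4I_r\lesssim nr^4+a^2$, and $\delta_n\asymp n^{-1/4}$. But the average of the $\cos(\sqrt n(Y_i-Y_{i-1}))$ has mean $(1+o(1))a^2e^{-v/2}/4$, with a known prefactor, and variance $O(1/n)$. This yields the faster rate $n^{-3/8}$.

**Theorem 5.** *Work under Assumption 1 and observe $Y_i=X^c_{i/n}+U_i$, with independent errors of known unimodal law $P_n$. Suppose that $\delta_n=\delta_n(P_n)\to0$. For every $\epsilon>0$, there is an estimator with $\widehat{\mathrm{IV}}-\mathrm{IV}=O_{\mathbb P}(\delta_n^{1-\epsilon})$.*

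### 2.3. Estimation of the volatility under spikes

Put $\rho=e^{-\beta_n\Delta_n}$. The innovations $Z_{i\Delta_n}-\rho Z_{(i-1)\Delta_n}$ are independent and identically distributed. Their law has a singularity at zero, whose mass at scale $r\le1$ is of order
$$m(r)=\max(r,\rho)^{\alpha_n}=\max(r^{\alpha_n},e^{-\lambda_n\Delta_n}).$$
We follow the base signal by locating this singularity in successive blocks.

Fix $\psi(y)=\int\widehat\psi(u)e^{iuy}du$, with $\widehat\psi$ smooth, nonzero and supported in $[1,2]$. Given $\rho'\in[0,1)$ and $r=n^{-\gamma}$, set
$$k=2\lceil nr^2/\log^2n\rceil,\qquad J=\lfloor n/k\rfloor,\qquad Y_i=\frac{X_{i\Delta_n}-\rho'X_{(i-1)\Delta_n}}{1-\rho'}.$$
For $1\le j\le J$, define
$$S_j(t)=\frac2k\sum_{(j-1/2)k<i\le jk}\psi\Big(\frac{Y_i-t}r\Big),\qquad w_j=\big(|S_j|-\tfrac12\|S_j\|_\infty\big)_+,\qquad\widehat x_j=\frac{\int t\,w_j(t)dt}{\int w_j(t)dt}.\tag{4}$$
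With $d_j=\widehat x_{j+1}-\widehat x_j$, the estimator is
$$\widehat{\mathrm{IV}}=\sum_{j=1}^{J-1}d_j^2+2\sum_{j=1}^{J-2}d_jd_{j+1}.\tag{5}$$

**Theorem 6.** *Work under Assumptions 1 and 2. Let $\gamma^*$ be given by (2), and let $\epsilon\in(0,1/4)$.*

*i) The estimator specified in Section 3 satisfies*
$$\widehat{\mathrm{IV}}-\mathrm{IV}=O_{\mathbb P}(n^{-\gamma^*+\epsilon}).$$
*It uses neither $\nu$ nor $\lambda_n$. If $\beta_n\Delta_n\gtrsim1$, it does not use $\beta_n$ either. Otherwise it uses only the order of magnitude of $\beta_n$.*

*ii) If $\nu=\mathcal N(0,1)$ and $X^c=\sqrt v\,W$, then, even with $\lambda_n$ and $\beta_n$ known,*
$$\liminf_n\ \inf_{\widehat v}\sup_{v\in[1,2]}\mathbb P_v\big(|\widehat v-v|\ge n^{-\gamma^*-\epsilon}\big)\ge\tfrac12.$$

Three comments on (2). **1)** The exponent is $1/2$ exactly when $\alpha=0$ or $\theta=0$. This includes all the regimes of [5]. **2)** It is $1/4$ exactly when $\alpha\ge3/2$ and $\theta\ge3/8$. Only then are spikes as harmful as Gaussian errors. **3)** On the branches $1/(1+2\alpha)$ and $1-2\theta$, the singularity is lighter than the regular mass around it, since $m(r)\ll r$. It nevertheless determines the rate.

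## 3. Practical implementation

### 3.1. Choice of the filter and the bandwidth

Suppose first that $\beta_n\Delta_n\gtrsim1$. Write $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ and $\widehat a_l=n^{-1}\sum_i\Delta_i^nX\,\Delta_{i+l}^nX$. If $\widehat a_0\le1/\log n$, take $\rho'=0$. Otherwise, round $1+2\widehat a_1/\widehat a_0$ to the nearest multiple of $n^{-1/2}\log^2n$ in $[0,1)$.

We select the bandwidth by Lepski's method [10]. Consider the exponents $\gamma_l=1/4+l\epsilon/2<1/2$. For $l\ge1$, let $\widehat{\mathrm{IV}}_l$ be (4)–(5) with $\gamma=\gamma_l$. Let $\widehat{\mathrm{IV}}_0$ be (5) with $k=2\lceil\sqrt n\rceil$ and $\widehat x_j$ the average of the observations in the second half of block $j$. Retain the largest $l$ such that
$$|\widehat{\mathrm{IV}}_l-\widehat{\mathrm{IV}}_{l'}|\le n^{-\gamma_{l'}}\log^2n\qquad\text{for all }l'<l.$$

### 3.2. Slower spikes

Suppose that $\beta_n\Delta_n<1$ and that a sequence $h_n\le1$ with $h_n\asymp\beta_n\Delta_n$ is given. If $h_n>n^{-\epsilon/2}$, keep one observation in every $\lfloor1/h_n\rfloor$ and apply Section 3.1.

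Otherwise, let $s=\lceil4/\epsilon\rceil$, let $\nabla_i$ be the backward difference of order $s$ of the observations, and put $u_n=n^{-1/2}\log n$. Use the truncated estimator
$$\widehat{\mathrm{IV}}=\binom{2s-2}{s-1}^{-1}\frac{n\sum_i\nabla_i^2\,\mathbf 1_{\{|\nabla_i|\le u_n\}}}{\sum_i\mathbf 1_{\{|\nabla_i|\le u_n\}}}.\tag{6}$$

### 3.3. A word of conclusion

The hourly and half-hourly estimates in [5] have $\beta\Delta_n$ of order one and $\lambda/\beta$ below $0.015$. This places those markets at the favourable end of (2). Our results are theoretical, and we have not studied numerical performance. We leave open the exact constants, the removal of $\epsilon$ in Theorems 5 and 6, and adaptation to an arbitrary unknown unimodal law.

## 4. Proofs

We write $\phi_t$ for the $\mathcal N(0,t)$ density and $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. In Sections 4.1–4.3, constants do not depend on $P$ or $n$.

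### 4.1. Preparation for the proof of Theorem 3

The form of $\kappa_r$ gives
$$|p_r'|\le p_r/r,\qquad p_r-r^2p_r''=P.\tag{7}$$
In particular, $p_r(y+x)\le e^{|x|/r}p_r(y)$. For $R\ge r$, the kernel $\kappa_R$ is the convolution of $\kappa_r$ with a probability measure, so $I_r$ is nonincreasing in $r$.

For a complex measure $\zeta$ and the cells $A_j=[jr,(j+1)r)$, put
$$\|\zeta\|_{(r)}^2=\sum_j\frac{|\zeta|(A_j)^2}{r\,p_r(jr)}.$$
Translation by $x$ multiplies this norm by at most $Ce^{|x|/(2r)}$. By Cauchy–Schwarz, $\|rp_r'\|_{(r)}^2\le C\omega(r)$.

**Lemma 7.** *If $P$ is unimodal, then:*

*i) $\|P-p_r\|_{(r)}^2\le C\omega(r)$;*

*ii) $\omega(r)\le C(R/r)\,\omega(R)$ for $r\le R$;*

*iii) $H^2(p_r,p_r(\cdot-x))\ge c\,\omega(r)$ for $|x|\ge r/2$.*

*Proof.* i) Rescale so that $r=1$. Write $p=p_1$ and $V_j=\int_{j-4}^{j+4}|p'|$, so that $\sum_jV_j^2/p(j)\le C\omega(1)$. For smooth $h$ supported in $[j-4,j+4]$, (7) gives
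$$\int h\,dP=\int(h-h'')p=p(j)\int h+O(\|h\|_{C^2}V_j).$$
At any point other than the mode, the density of $P$ is at least its weighted average over the adjacent unit interval on the side away from the mode. Hence
$$P(dy)\ge(p(j)-C_0V_j)\,dy\qquad\text{on }[j-3,j+3].\tag{8}$$
Integrate the nonnegative difference of the two sides against a smooth $h\ge0$ supported in $[j-3,j+3]$ and equal to one on $[j-2,j+2]$. We obtain
$$|P-p|([j-2,j+2])\le CV_j,\tag{9}$$
which proves i).

ii) Rescale so that $R=1$, and keep the notation of i). A unit cell with $C_0V_j>p(j)/2$ contributes to $\omega(r)$ at most
$$\int_{A_j}p_r\le Cp(j)\le CV_j^2/p(j).$$
On the other cells, (8) gives $p_r\ge cp$. Moreover, $r|p_r'|\le\kappa_r*\zeta$ with $\zeta=|p'|+|P-p|$, and $\zeta(A_i)\le CV_i$. Therefore
$$\frac{\|\kappa_r*\zeta\|_{L^2(A_j)}}{\sqrt{p(j)}}\le Cr^{-1/2}\sum_ie^{-|i-j|/2}\frac{V_i}{\sqrt{p(i)}}.$$
By Young's inequality on $\mathbb Z$, these cells contribute at most $C\omega(1)/r$.

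iii) Take $r=1$ and $0<t\le1/2$. Almost everywhere,
$$|p(y+t)-p(y)-tp'(y)|\le t\,|p''|([y,y+t]).$$
Since $p''=p-P$, (9) bounds the squared $L^2(A_j)$ norm of the right side by $Ct^3V_j^2$. Thus
$$\big\|(p(\cdot+t)-p)/\sqrt p\big\|_2\ge(t-Ct^{3/2})\sqrt{\omega(1)}.$$
As $p(\cdot+t)\le ep$, this gives the Hellinger bound for one small universal shift $t$.

The density $p$ is unimodal, being the convolution of a unimodal law with a log-concave density. The sets $\mathcal I_a=\{\sqrt p>a\}$ are therefore nested intervals. Consequently,
$$\int\sqrt{p(y)p(y-x)}\,dy=\iint|\mathcal I_a\cap(\mathcal I_b+x)|\,da\,db$$
is even in $x$ and nonincreasing for $x\ge0$. This extends the bound to all $|x|\ge t$. ∎

### 4.2. Proof of Theorem 3: the lower bound

We include two Gaussian terms that will be needed for spikes.

**Proposition 8.** *Let $P$ be unimodal, $0\le\tau\le n^{-1/2}$ and $\tau'\ge0$. Let $\mathbb Q_v$ be the law of*
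$$Y_i=\sqrt v\,(\tau'N_0+W_{i/n}+\tau N_i)+U_i,\qquad1\le i\le n,$$
*where the $N_i$ are standard normal, $U_i\sim P$, and all the ingredients are independent. Then*
$$H(\mathbb Q_v,\mathbb Q_{v'})\le C|v-v'|/\delta_n(P)\qquad\text{for }v,v'\in[1,2].$$

The lower bound of Theorem 3 follows from Le Cam's two-point inequality with $v=1$ and $v'=1+c\delta_n(P)$.

*Proof.* The Hellinger distance is lower semicontinuous under weak convergence, so we may assume $\tau>0$.

*Step 1). Reduction to one block.* Take $r=c_1\delta_n(P)$, with $c_1$ small. If $nr^2<1$, reveal the $O(n)$ independent Gaussian variables that make up the signal. Each has bounded Fisher information for $v$, and the result follows.

Otherwise put $k=\lceil nr^2\rceil\le2nr^2$ and $\omega=\omega(r)$. Lemma 7 ii) gives
$$k\omega\le Cc_1.\tag{10}$$
Extend the sample to a multiple of $k$. Reveal $\sqrt v\tau'N_0$, and reveal $\sqrt vW_{i/n}$ and $\sqrt v\tau N_i$ whenever $k$ divides $i$. At those indices, $Y_i$ then adds only the ancillary variable $U_i$.

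The enlarged experiment consists of $O(r^{-2})$ independent Gaussian variables and $O(r^{-2})$ independent copies of a block. In a block, we observe the endpoint $w=B_{k/n}$ of $B=\sqrt vW$. We also observe the $B_{i/n}$, $0<i<k$, with independent errors of density $f_v=P*\phi_{v\tau^2}$. Let $L_v(w,y)$ be the density of a block. It suffices to bound its Fisher information by a constant.

*Step 2). Reduction to a complex estimate.* For $R=1,2,4,\dots$, let $L_v^R$ be the part of $L_v$ that comes from the event $Rr/2\le\max_{t\le k/n}|B_t|<Rr$. For $R=1$ we omit the lower constraint. We shall extend $L^R_v(w,y)$ holomorphically to the disc $\mathcal D=\{|z-3/2|<1\}$ and prove
$$\sum_R\sup_{z\in\mathcal D}\|L_z^R\|_1\le C.\tag{11}$$
Granting this, Cauchy's formula shows that $M(w,y)=\sum_R\sup_{|z-3/2|\le7/8}|L_z^R(w,y)|$ has integral at most $C$. For $v\in[1,2]$ and $|t|\le1/4$, it also gives $|\partial_vL_v|\le CM$ and
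$$0\le L_{v+t}\le L_v+t\,\partial_vL_v+CMt^2.$$
Choose $t=-\partial_vL_v/(C'M)$ with $C'$ large. Then $(\partial_vL_v)^2\le CML_v$, so the Fisher information is bounded. It remains to prove (11).

*Step 3). The Brownian kernels.* On $\mathcal D$ we have $\operatorname{Re}(1/z)\ge2/5$, so $|\phi_{zt}(x)|\le Ct^{-1/2}e^{-x^2/(5t)}$. The heat kernel killed outside $(-a,a)$ extends to $\mathcal D$ by the method of images:
$$\phi^a_{zt}(b,b')=\sum_{j\in\mathbb Z}\big(\phi_{zt}(b'-b+4ja)-\phi_{zt}(b'+b+2a+4ja)\big)$$
for $|b|,|b'|<a$, and it is zero otherwise.

Let $\ell_a(b,b')$ be the length of the shortest path from $b$ to $b'$ that visits $\{|x|\ge a\}$. Every term of the series other than $\phi_{zt}(b'-b)$ has an argument of modulus at least $\ell_a$. For $a\ge r$ and $t\le2r^2$, summation gives
$$|\phi^a_{zt}(b,b')-\phi_{zt}(b'-b)|\le Ct^{-1/2}e^{-\ell_a(b,b')^2/(5t)}.$$
This also holds when an endpoint lies outside $(-a,a)$.

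Let $S=\{i_1<\dots<i_d\}\subset\{1,\dots,k-1\}$. Put $i_0=0$, $i_{d+1}=k$, $t_l=(i_l-i_{l-1})/n$, $b_0=0$ and $b_{d+1}=w$. On the event of Step 2, the joint density of the $B_{i_l/n}$ is the value at $z=v$ of
$$\Gamma_z^{S,R}(b,w)=\prod_{l=1}^{d+1}\phi_{zt_l}^{Rr}(b_{l-1},b_l)-\prod_{l=1}^{d+1}\phi_{zt_l}^{Rr/2}(b_{l-1},b_l).$$
The second product is omitted for $R=1$. This function vanishes unless all $|b_l|<Rr$.

For $R\ge2$, telescope the difference. Each term is bounded by $\prod_lCt_l^{-1/2}e^{-s_l^2/(5t_l)}$, where one $s_l$ equals $\ell_{Rr/2}(b_{l-1},b_l)$ and the others equal $|b_l-b_{l-1}|$. Since $\sum_ls_l\ge Rr/2$ and $\sum_lt_l\le2r^2$, we have $\sum_ls_l^2/t_l\ge R^2/8$. Using this on half of the exponent gives
$$|\Gamma_z^{S,R}(b,w)|\le C^{d+1}e^{-R^2/80}\prod_{l=1}^{d+1}\phi_{5t_l}(b_l-b_{l-1}).\tag{12}$$
For $R=1$, the same bound is immediate.

*Step 4). The error kernels.* Lemma 7 i) and the bounds preceding it give
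$$\|P(\cdot-x)-p_r\|_{(r)}\le Ce^{|x|/r}\sqrt\omega.$$
Integrate against $\phi_{z\tau^2}(x)$, which has integral one. Since $\tau\le r$, the function $f_z=P*\phi_{z\tau^2}$ satisfies $\|f_z-p_r\|_{(r)}\le C\sqrt\omega$.

Set $g=|f_z-p_r|/\sqrt{p_r}$ and $G(x)=\int g(y)g(y+x)dy$. For every $x$, it follows that
$$\sum_j\Big(\int_{A_j+x}g\Big)^2\le Cr\omega,\qquad\int_x^{x+r}G\le Cr\omega.\tag{13}$$

We use a reference density adapted to $R$:
$$p^*(y)=\max_{|x|\le Rr}p_r(y-x),\qquad\mathfrak z=\int p^*,\qquad q=p^*/\mathfrak z.$$
By (7), $1\le\mathfrak z\le CR$. Put $\Theta(y)=\int_{|x|\le(R+1)r}|(\sqrt{p_r})'(y-x)|dx$, so that $\|\Theta\|_2\le2R\sqrt\omega$. For $|x|\le Rr$ and $|y'-y|\le r$,
$$0\le\sqrt{p^*(y')}-\sqrt{p_r(y'-x)}\le\Theta(y).$$
In particular, $\sqrt{\mathfrak z}\le1+2R\sqrt\omega$. Moreover,
$$\frac{|p_r(\cdot-x)-q|}{\sqrt{p^*}}\le2\big(\sqrt{p^*}-\sqrt{p_r(\cdot-x)}\big)+(1-1/\mathfrak z)\sqrt{p^*}.$$
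The right side is bounded, uniformly in $|x|\le Rr$, by a function $\mathfrak a$ that is constant on each cell and satisfies $\|\mathfrak a\|_2\le CR\sqrt\omega$.

Let $u_x=f_z(\cdot-x)-q$. Then $\int u_x=0$ and $|u_x|/\sqrt q\le\sqrt{\mathfrak z}\,(\mathfrak a+g(\cdot-x))$. By (13) and Cauchy–Schwarz over the cells, $\int\mathfrak a\,g(\cdot-x)\le CR\omega$. Hence, for $|x|,|x'|\le Rr$,
$$\int\frac{|u_xu_{x'}|}q\le K(x-x'),\qquad K:=C\mathfrak zR^2\omega+CR\,G.\tag{14}$$

*Step 5). The second moment.* Expanding the product of the error densities $q+u_x$ gives the required holomorphic extension:
$$L_z^R(w,y)=\sum_S\ \prod_{i\notin S}q(y_i)\int\Gamma_z^{S,R}(b,w)\prod_{l=1}^{|S|}u_{b_l}(y_{i_l})\,db.$$
Because $\int u_x=0$, the terms are orthogonal in $L^2(dy/\prod_iq(y_i))$. Let $(D_i)$ be a random walk with $\mathcal N(0,10/n)$ steps, representing the difference of two copies of the Gaussian path in (12). Cauchy–Schwarz, (12) and (14) yield
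$$\|L_z^R\|_1^2\le2Rr\iint\frac{|L_z^R(w,y)|^2}{\prod_iq(y_i)}\,dy\,dw\le CRr\,e^{-R^2/40}\,\mathbb E^0\prod_{i=1}^{k-1}\big(1+CK(D_i)\big).$$
Here $\mathbb E^0$ denotes integration against the joint density of $(D_1,\dots,D_k)$ evaluated at $D_k=0$.

Since $\mathfrak z\le2+8R^2\omega$, we have $1+CK\le e^{CR^2\omega}(1+CRG)$. For $1\le j\le k$, (13) and $nr^2\le k\le2nr^2$ give
$$\|\phi_{10j/n}*G\|_\infty\le C\omega\sqrt{k/j},\qquad\|\phi_{10j/n}\|_\infty\le Cr^{-1}\sqrt{k/j}.$$
Expand the product and integrate from the last time backwards:
$$r\,\mathbb E^0\prod_{i<k}(1+CRG(D_i))\le C\sum_{d\ge0}(CR\omega)^d\sum_{j_1+\dots+j_{d+1}=k}\ \prod_{l=1}^{d+1}\sqrt{k/j_l}.$$
One of the positive integers $j_l$ is at least $k/(d+1)$. Comparing the sum over the others with a Dirichlet integral bounds the inner sum by $(d+1)^{3/2}(\sqrt\pi k)^d/\Gamma(1+d/2)$. Since $\sum_dx^d/\Gamma(1+d/2)\le2e^{x^2}$, we conclude that
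$$\|L_z^R\|_1^2\le CR\exp\big\{-R^2/40+C(k\omega+k^2\omega^2)R^2\big\}.$$
The constants do not depend on $c_1$. By (10), a small enough $c_1$ gives (11). ∎

### 4.3. Proof of Theorem 3: the upper bound

We may assume that $\delta=\delta_n(P)$ is small, so that $n\delta^2\omega(\delta)=1$. We allow $v\in[1,3]$ and write $B_i=\sqrt vW_{i/n}$. Put
$$k=\lceil n\delta^2\rceil,\qquad k_l=8^lk,\qquad r_l=4^l\delta.$$
Lemma 7 ii) gives
$$k_l\,\omega(r_l)\ge c2^l,\qquad\sqrt{k_l/n}\le C2^{-l/2}r_l.\tag{15}$$

*Step 1). Locating the path at one scale.* Generate independent variables $\zeta_i$ with density $\kappa_1$. Fix an index $t$, and let $l_t$ be the least $l$ with $k_l\ge t$. For $l<l_t$, define
$$\mathcal L_l(x)=\sum_{t-k_l<i\le t}\log p_{r_l}(Y_i+r_l\zeta_i-x).$$
Let $E_l$ be the event that every maximiser of $\mathcal L_l$ on $\{|x-B_t|\le12r_l\}$ lies within $r_l$ of $B_t$. Set $E_{l_t}=\{|B_t|\le r_{l_t}\}$. We claim that
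$$\mathbb P(E_l^c)\le C_a2^{-al}\qquad\text{for every }a>0.\tag{16}$$
For $l=l_t$, this follows from (15).

For $l<l_t$, write $r=r_l$ and $\omega=\omega(r)$. By (15), we may condition on a path with $|B_i-B_t|\le c_2r$ throughout the window, for a small constant $c_2$. The summands are then independent, and $Y_i+r\zeta_i$ has density $p_r(\cdot-B_i)$.

For $r\le|x-B_t|\le12r$, the mean of each summand of $\mathcal L_l(x)-\mathcal L_l(B_t)$ is a difference of two Kullback–Leibler divergences. The positive one is at most $Cc_2^2\omega$ by (7), and the subtracted one is at least $c\omega$ by Lemma 7 iii). The total mean is therefore at most $-ck_l\omega$.

For $|x-B_t|\le12r$, the summands of $r\mathcal L_l'(x)$ are bounded by one and have second moment at most $C\omega$. Integrate the centred derivative in $x$ and apply Rosenthal's inequality. The supremum of the centred version of $\mathcal L_l(x)-\mathcal L_l(B_t)$ then has $L^{2a}$ norm at most $C_a(1+\sqrt{k_l\omega})$. Markov's inequality and (15) prove (16).

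*Step 2). Descending through the scales.* Start from $x_{l_t}=0$. For $l<l_t$, let $x_l$ be the smallest maximiser of $\mathcal L_l$ on $\{|x-x_{l+1}|\le8r_l\}$. Set $\widehat B_t=x_0$ and $\eta_t=\widehat B_t-B_t$.

On $\bigcap_{l'\ge l}E_{l'}$, induction gives $|x_l-B_t|\le r_l$, and hence $|\eta_t|\le4r_l$. In every case, $|\eta_t|\le|B_t|+3r_{l_t}$. Thus (16) gives $\|\eta_t\|_a\le C_a\delta$ for all $a\ge1$.

For $l<l_t$, let $\eta_t^{(l)}$ be the error obtained by starting the recursion from $x_{l+1}=B_t$. For $l\ge l_t$, put $\eta_t^{(l)}=\eta_t$. This variable depends only on the Brownian increments, errors and $\zeta_i$ with indices in $(t-k_l,t]$. For $l<l_t$, it is bounded by $11r_l$, and it equals $\eta_t$ on $\bigcap_{l'\ge l}E_{l'}$, because both searches at level $l$ then have the same maximisers. Consequently,
$$\|\eta_t-\eta_t^{(l)}\|_4\le C\delta\,64^{-l}.\tag{17}$$

*Step 3). From the path to the variance.* For a large constant integer $M$, put $J=\lfloor n/(Mk)\rfloor\asymp\delta^{-2}$ and
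$$T(Y)=\frac n{JMk}\sum_{j=1}^J\big(\widehat B_{jMk}-\widehat B_{(j-1)Mk}\big)^2,\qquad\Psi(v)=\mathbb E_vT.$$
Step 2 gives $|\Psi(v)-v|\le C/\sqrt M\le1/4$. By (17), the covariance of the $j$th and $j'$th squares is at most $C\delta^4(1+|j-j'|)^{-2}$ in absolute value. Hence $\operatorname{Var}_vT\le C\delta^2$.

To obtain an invertible mean, generate an independent Brownian motion $W'$ and set
$$\overline T=\int_0^1T\big((Y_i+\sqrt s\,W'_{i/n})_i\big)\,ds.$$
For $v\in[1,2]$, its variance is at most $C\delta^2$ and its mean is $\overline\Psi(v)=\int_v^{v+1}\Psi$. Almost everywhere, $\overline\Psi'(v)=\Psi(v+1)-\Psi(v)\ge1/2$.

Project $\overline T$ onto $\overline\Psi([1,2])$ and apply $\overline\Psi^{-1}$. The resulting estimator has mean squared error at most $C\delta^2$. Averaging over the auxiliary randomness does not increase the risk. ∎

### 4.4. Proof of Theorem 5

*Preparation for the proof.* Let $J=\lfloor n/k\rfloor\to\infty$ and $t_j=jk/n$. Write $x^j=(X^c_{t_{j-1}+s}-X^c_{t_{j-1}})_{0\le s\le k/n}$.

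**Proposition 9.** *Work under Assumption 1. Let the $e_j$ be independent, identically distributed and independent of $\mathcal F_1$. Suppose that, with probability tending to one and uniformly in $j$,*
$$\widehat x_j=X^c_{t_{j-1}}+\Phi(x^j,e_j)+O(1/J).$$
*Suppose also that, for some $r\gtrsim J^{-1/2}$, some $\Lambda\ge1$ and all deterministic paths $x,x'$,*
$$\|\Phi(x,e_1)\|_4\lesssim r+\|x\|_\infty,\qquad|\mathbb E\Phi(x,e_1)-\mathbb E\Phi(x',e_1)|\lesssim\Lambda(\|x-x'\|_\infty+1/J).$$
*Then (5) has error $O_{\mathbb P}(\Lambda^2r^2\sqrt J)$.*

*Proof.* Let $\mathcal G_j=\mathcal F_{t_j}\vee\sigma(e_1,\dots,e_j)$. Write $\Phi(x^j,e_j)=\bar b_j+b_j$, where $\bar b_j$ is the conditional mean given $\mathcal G_{j-1}$.

Replacing $x^j$ by $\sigma_{t_{j-1}}(W_{t_{j-1}+\cdot}-W_{t_{j-1}})$ changes the path by $O(1/J)$ in supremum norm, in $L^2$. Thus, up to $O(\Lambda/J)$ in $L^2$, $\bar b_j$ equals $\mathfrak b(\sigma_{t_{j-1}})$, where $\mathfrak b(s)=\mathbb E\Phi(sW,e_1)$. Since
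$$|\mathfrak b(s)-\mathfrak b(s')|\lesssim\Lambda(|s-s'|J^{-1/2}+1/J),$$
we get $\|\bar b_{j+1}-\bar b_j\|_2\lesssim\Lambda/J$.

Put $a_j=\int_{t_{j-1}}^{t_j}\sigma\,dW-b_j$. The $a_j$ and $b_j$ are martingale differences with $L^4$ norms $O(r)$. On the event of the statement, $d_j=a_j+b_{j+1}$ up to a remainder of $L^2$ norm $O(\Lambda/J)$. These remainders contribute $O_{\mathbb P}(\Lambda^2r)$ to (5).

Expand the rest of (5). Products with different indices form martingales of size $O_{\mathbb P}(r^2\sqrt J)$. Up to boundary terms of size $O_{\mathbb P}(r^2)$, the products with equal indices add up to
$$\sum_j(a_j+b_j)^2=\sum_j\Big(\int_{t_{j-1}}^{t_j}\sigma\,dW\Big)^2=\mathrm{IV}+O_{\mathbb P}(J^{-1/2}).\qquad∎$$

*Completion of the proof.* Use the scales of Section 4.3. Choose $l_0$ with $2^{l_0}\asymp\delta^{-\epsilon'}$, for a small $\epsilon'>0$, and take blocks of $k_{l_0}$ observations.

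For each block, run the recursion from the largest level with $k_l\le n$ down to $l_0$. At level $l$, use a window of $k_l$ consecutive observations containing the block. The initial value zero is admissible with probability tending to one, because the top scale is of order $\delta^{-1/3}\to\infty$.

The proof of (16) used only the independence of path and errors and moment bounds for the oscillation of the path. It therefore applies to $X^c$, with centre $X^c_{t_{j-1}}$. By a union bound, all the events $E_l$ with $l\ge l_0$ hold for all blocks with probability tending to one.

The output for block $j$ is then $X^c_{t_{j-1}}+\Phi(x^j,e_j)$. Here $e_j$ collects the errors and the $\zeta_i$ of the block, and $\Phi$ is the smallest maximiser of the recentred log-likelihood on $[-12r,12r]$, with $r=r_{l_0}$.

The total variation distance between the laws of the smoothed block data under two paths is at most $C(k_{l_0}I_r)^{1/2}\|x-x'\|_\infty$. Since $I_r\le I_\delta$, Proposition 9 applies with $\Lambda^2=128^{l_0}$. The error is $O_{\mathbb P}(\delta^{1-C\epsilon'})$. ∎

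### 4.5. Proof of Theorem 6 i)

By passing to subsequences, we may treat the cases of Section 3 separately. In Steps 1–4, $\beta_n\Delta_n\gtrsim1$, so $\rho$ stays away from one.

*Step 1). The filter.* The sampled spike process is an autoregression whose innovations have bounded fourth moments. Hence $\widehat a_l=a_l+O_{\mathbb P}(n^{-1/2})$, with
$$a_0=(1-\rho)\alpha_n\mathbb E\xi_1^2,\qquad a_1=-(1-\rho)a_0/2.$$
The contribution of $X^c$ is controlled by Cauchy–Schwarz. With probability tending to one, $\rho'$ therefore belongs to a deterministic set of bounded cardinality, each member of which satisfies
$$|\rho'-\rho|\lesssim n^{-1/2}\log^2n,\qquad\text{or}\qquad\rho'=0\ \text{ and }\ \alpha_n\lesssim1/\log n.\tag{18}$$
It suffices to treat a deterministic $\rho'$ satisfying (18).

*Step 2). The singularity.* Fix $r=n^{-\gamma}$ with $1/4<\gamma<\gamma^*$, and write $m=m(r)$. By (2), for some $c>0$ and all large $n$,
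$$\min(nr^2m,\ nrm^2)\ge n^c.\tag{19}$$
For $u>0$, the characteristic function of an innovation is
$$\exp\Big(\alpha_n\int_{\rho u}^u\frac{\widehat\nu(t)-1}t\,dt\Big),\qquad\widehat\nu(t)=\mathbb Ee^{it\xi_1}.$$
The stationary law of $Z$ is given by the same formula with $\rho=0$. Assumption 2 implies $\widehat\nu\in L^2$, and so $\int_1^\infty|\widehat\nu(t)|\,dt/t<\infty$. It also implies $\int_0^1|\widehat\nu(t)-1|\,dt/t<\infty$.

Up to the factor $1/(1-\rho')$, the error in $Y_i$ is an innovation plus the independent term $(\rho-\rho')Z_{(i-1)\Delta_n}$. Let $\chi$ be its characteristic function under the stationary law. The formula above and (18) give
$$|\chi(u)|\asymp m(1/u)\quad(1\le u\le2/r),\qquad|u\chi'(u)|\lesssim|\chi(u)|.$$

The mean of $\psi((\text{error}-t)/r)$ is $F(t)=\int\widehat\psi(u)\chi(u/r)e^{-iut/r}du$. It satisfies
$$|F(t)|\lesssim\frac m{1+|t|/r},\qquad\|F'\|_\infty\lesssim\frac mr,\qquad\|F\|_\infty\asymp m.\tag{20}$$
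The first bound follows by integration by parts and the second by differentiation. The third follows from the first and Plancherel's identity, which gives $\int|F|^2\asymp rm^2$.

Finally, Esseen's inequality bounds the probability that the error falls in any interval of length $r$ by
$$Cr\int_0^{1/r}|\chi|\lesssim Q:=(m+r)\log n.\tag{21}$$

*Step 3). The block statistics.* Truncate the moving-average representation of $Z_{i\Delta_n}$ after $M=\lceil\log^2n\rceil$ terms. For $i\ge M$, the truncated variable differs in $L^1$ by $O(e^{-cM})$ from both the actual and the stationary one. This is smaller than any power of $n$. Since $k\gg M$ and only the second half of each block is used, the truncated error vectors $e_j$ are independent and identically distributed.

Let $S^x$ be the function in (4) computed from $e_j$ and a deterministic path $x$ with $\|x\|_\infty\le c_3r$, for a small constant $c_3$. By (20),
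$$\|\mathbb ES^x-F\|_\infty\lesssim c_3m.$$
The summands are bounded and $M$-dependent, with variance $O(Q)$ by (21). Apply Bernstein's inequality to each of $M+1$ independent subfamilies. Outside an event of probability $O(n^{-10})$,
$$\|S^x-\mathbb ES^x\|_\infty\lesssim\sqrt{\frac{QM\log n}k}+\frac{M\log n}k=o(m),$$
where the last equality follows from (19). For uniformity in $t$, note that all errors are bounded by $n^3$ outside such an event. A grid of polynomial size then handles $|t|\le2n^3$, and the decay of $\psi$ and $F$ handles the rest.

The same argument applies to $S^x-S^{x'}$, whose summands and mean carry an extra factor $\|x-x'\|_\infty/r$. Outside an event of probability $O(n^{-10})$,
$$\|S^x-S^{x'}\|_\infty\lesssim\frac mr\big(\|x-x'\|_\infty+n^{-10}\big).$$

Off these exceptional events, (20) shows that $\|S^x\|_\infty\asymp m$ and that the weight in (4) is supported in $[-Cr,Cr]$. Since $S^x$ has spectrum in $[-2/r,2/r]$, we have $\|(S^x)'\|_\infty\le2\|S^x\|_\infty/r$. The weight therefore has integral at least $crm$. Consequently, the centroids for $x$ and $x'$ differ by at most
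$$C\frac rm\|S^x-S^{x'}\|_\infty\lesssim\|x-x'\|_\infty+n^{-10}.$$
The same inequality shows that the truncation of $Z$ has a negligible effect on (4).

Define $\Phi(x,e_j)$ by clipping the path to $[-c_3r,c_3r]$, computing the centroid, and clipping the result to $[-Cr,Cr]$. Since $\max_j\|x^j\|_\infty=O_{\mathbb P}(r/\sqrt{\log n})$, no clipping occurs for the actual data with probability tending to one. Proposition 9 applies with $\Lambda=1$ and gives the error
$$O_{\mathbb P}(r^2\sqrt J)=O_{\mathbb P}(n^{-\gamma}\log n).$$

*Step 4). The bandwidth.* For $\widehat{\mathrm{IV}}_0$, take $\Phi$ to be the average of the path plus the centred average of the truncated spikes. The centring constant cancels in the $d_j$. Proposition 9 applies with $r=n^{-1/4}$ and $\Lambda=1$, and gives the error $O_{\mathbb P}(n^{-1/4})$.

Let $l^*$ be the largest index with $\gamma_{l^*}<\gamma^*$, or zero if there is none. By Step 3, it passes the test of Section 3.1 with probability tending to one. The selected estimator is then within $n^{-\gamma_{l^*}}\log^2n$ of $\widehat{\mathrm{IV}}_{l^*}$. Since $\gamma_{l^*}\ge\gamma^*-\epsilon/2$, the claim follows.

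*Step 5). Slower spikes.* Here $\theta=0$ and $\gamma^*=1/2$. If $h_n>n^{-\epsilon/2}$, the subsample has size $n'\gtrsim n^{1-\epsilon/2}$, with $\beta_n/n'\asymp1$ and $\lambda_n/n'\lesssim1$. Steps 1–4 give the error $O_{\mathbb P}(n'^{-1/2+\epsilon/2}\log^2n)$, which suffices.

Otherwise, call $i$ clean if no spike starts in $((i-s)\Delta_n,i\Delta_n]$. For a clean index, the spike part of $\nabla_i$ has modulus
$$(1-\rho)^s|Z_{(i-s)\Delta_n}|\lesssim n^{-2}|Z_{(i-s)\Delta_n}|.$$
It is negligible, and all clean indices are retained in (6) with probability tending to one.

For any other index, a spike size enters $\nabla_i$ with a coefficient $\pm\binom{s-1}l+O(h_n)$, for some $0\le l<s$. As $\nu$ has a bounded density, the index is retained with probability $O(u_n)$. Such indices add $O_{\mathbb P}(nu_n^3)$ to the sum of squares and $O_{\mathbb P}(nu_n)$ to the count.

The indicators of clean indices are $s$-dependent, independent of $X^c$, and have a common mean $\pi_n\to1$. Their sum is $n\pi_n+O_{\mathbb P}(\sqrt n)$. The corresponding sum of squares is $\pi_n\binom{2s-2}{s-1}\mathrm{IV}+O_{\mathbb P}(n^{-1/2})$. Thus (6) has error $O_{\mathbb P}(n^{-1/2}\log^3n)$. ∎

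### 4.6. Proof of Theorem 6 ii)

If $\gamma^*=1/2$, reveal the spikes and use the lower bound for a Gaussian variance. Otherwise $\alpha>0$ and $\theta>0$, so $\rho\to0$.

*Step 1). Reduction to Proposition 8.* The data are equivalent to the variables $(X_{i\Delta_n}-\rho X_{(i-1)\Delta_n})/(1-\rho)$. Their Gaussian part has covariance
$$v\Big(\frac{\min(i,j)}n+\frac\rho{n(1-\rho)}+\frac{\rho\,\mathbf 1_{\{i=j\}}}{n(1-\rho)^2}\Big).$$
They therefore follow the model of Proposition 8, with $\tau\le n^{-1/2}$ for large $n$.

Given the spike times, the error is $\mathcal N(0,\Sigma^2)$, where
$$\Sigma^2=(1-\rho)^{-2}\sum_{T_q\le\Delta_n}e^{-2\beta_n(\Delta_n-T_q)}.$$
Its law $P_n$ is a mixture of centred normal laws and is therefore unimodal. The event $\Sigma\le t$ excludes every spike with $e^{-\beta_n(\Delta_n-T_q)}>t$, so
$$\mathbb P(\Sigma\le t)\le m(t),\qquad0<t\le1.$$
Also, $\mathbb E\Sigma^2\le C$ and $m(1/2)\le1-c$. Thus $\Sigma$ lies in a fixed compact subset of $(0,\infty)$ with probability bounded below. It follows that $p_r\ge c$ on $[-1,1]$ for $r\le1$.

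*Step 2). The smoothed information.* Take $r=n^{-\gamma}$ with $\gamma=\gamma^*+\epsilon/2$. Split the mixture according to the value of $\Sigma$, at the points $t=r,2r,4r,\dots$, stopping at a point of order $1/\log^2n$.

Let $p^{(t)}$ be the component of $p_r$ with upper endpoint $t$. It has mass at most $m(t)$. It mixes densities whose Fisher information is $O(t^{-2})$ and whose derivatives have squared $L^2$ norm $O(t^{-3})$. Hence
$$\int\frac{((p^{(t)})')^2}{p_r}\lesssim1+\min\Big(\frac{m(t)}{t^2},\frac{m(t)^2}{t^3}\Big).$$
The first entry of the minimum comes from $p_r\ge p^{(t)}$ and the convexity of Fisher information. For the second, use $p_r\ge c$ on $[-1,1]$, and bound the integral outside by $r^{-2}\int_{|y|>1}p^{(t)}=o(1)$. The remaining component, with $\Sigma\gtrsim1/\log^2n$, contributes $O(\log^4n)$.

As a function of $t\in[r,1]$, the minimum above is the larger of a power function and a decreasing function. It is therefore bounded by the larger of its values at $r$ and $1$. Summing the $O(\log n)$ components by the triangle inequality in $L^2(1/p_r)$ gives
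$$nr^4I_r\lesssim(\log n)^6\big(nr^4+\min\{nr^2m(r),\ nr\,m(r)^2\}\big).$$
This tends to zero because $\gamma>\gamma^*$. Lemma 7 ii) extends the bound to all smaller scales, so $\delta_n(P_n)\ge r$ for large $n$.

By Proposition 8, the Hellinger distance between the experiments at $v=1$ and $v=1+2n^{-\gamma^*-\epsilon}$ tends to zero. Le Cam's two-point inequality completes the proof. ∎
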